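# A formula for the sofic ℓ^p-dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 2 ≤ p < ∞ we compute Hayes's ℓ^p-dimension of every uniformly bounded representation V of a sofic group Γ. It equals the supremum of the von Neumann dimensions of the closures of equivariant images of V in ℓ²(Γ)^k. In particular, it depends neither on p nor on the sofic approximation. For 1 ≤ p < 2 the formula holds when V has type 2, but fails in general. We also disprove two conjectures of Hayes. For infinite Γ and p > 2, the dimension of ℓ^p(Γ) is zero, as are all ℓ^p-Betti numbers. For every finite p ≠ 2, Hayes's dimension differs from Gournay's.

## 1. Introduction

Throughout, Γ is a countable group with a sofic approximation Σ = (σ_i : Γ → Sym(d_i)), where d_i → ∞. A *representation* is a uniformly bounded representation of Γ on a separable complex Banach space. Hayes [H1] attached to each representation V a lower and an upper dimension,
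$$\underline{\dim}_{\Sigma,\ell^p}(V)\le \dim_{\Sigma,\ell^p}(V).$$

### Previous results

Hayes proved the following.

* For p = 2 and V ⊂ ℓ²(Γ)^{⊕∞}, both numbers equal the von Neumann dimension [H1].
* For 1 ≤ p ≤ 2, the space ℓ^p(Γ)^n has dimension n. A closed invariant subspace of it has dimension at least the von Neumann dimension of its ℓ²-closure [H1].
* Finite-dimensional representations of infinite groups have dimension zero [H2, Theorem 2.1].
* The first ℓ^p-Betti number of the free group F_n is n − 1 for 1 ≤ p ≤ 2 [H2].

For amenable groups, Gournay [G] had defined another ℓ^p-dimension for invariant subspaces of ℓ^p(Γ)^n. Monod and Petersen [MP] showed that for p > 2 no such invariant can have all the properties of von Neumann dimension.

The paper [H2] ends with three conjectures, which to my knowledge have remained open.

1. For amenable Γ, Hayes's and Gournay's dimensions agree.
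2. For 2 < p < ∞, the space ℓ^p(Γ)^n has dimension n.
3. For amenable Γ, the dimension does not depend on Σ.

### New results

Define
$$r(V)=\sup\{\dim_{L\Gamma}\overline{\Phi(V)}\;:\;k\ge1,\ \Phi:V\to\ell^2(\Gamma)^k\text{ bounded, linear and equivariant}\}.$$
This number involves neither p nor Σ.

**Theorem A.** *Let V be any representation.*

*(i) For 1 ≤ p < ∞, we have $\underline{\dim}_{\Sigma,\ell^p}(V)\ge r(V)$.*

*(ii) If 2 ≤ p ≤ ∞, or if 1 ≤ p < 2 and V has type 2, then $\dim_{\Sigma,\ell^p}(V)\le r(V)$.*

*Thus*
$$\underline{\dim}_{\Sigma,\ell^p}(V)=\dim_{\Sigma,\ell^p}(V)=r(V)\tag{1.1}$$
*for all V when 2 ≤ p < ∞, and for all V of type 2 when 1 ≤ p < ∞.*

Spaces of type 2 include finite-dimensional spaces, Hilbert spaces, and subquotients of L^q for 2 ≤ q < ∞. The threshold p = 2 is sharp.

**Theorem B.** *For every 1 ≤ p < 2 there are an isometric representation V of F_∞ and a sofic approximation Σ with r(V) = 0 and $\underline{\dim}_{\Sigma,\ell^p}(V)\ge 1/8$.*

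The lower bound in Theorem A also leads to subspaces whose dimension exceeds that of the ambient space.

**Theorem C.** *Let Γ = (ℤ/2) ≀ ℤ and 1 ≤ p < 2. For every n, the space ℓ^p(Γ) has a closed invariant subspace whose lower and upper ℓ^p-dimensions equal n, for every Σ.*

**Corollary D.**

*(a) If V has type 2 and admits no nonzero bounded equivariant map to ℓ²(Γ), then its ℓ^p-dimension is zero for all 1 ≤ p ≤ ∞.*

*(b) For p < ∞, the ℓ^p-dimension of a unitary representation is the von Neumann dimension of its largest subrepresentation that embeds in ℓ²(Γ)^{⊕∞}.*

*(c) Let Γ be infinite and 2 < q < ∞. Every subquotient of ℓ^q(Γ)^n by closed invariant subspaces has ℓ^p-dimension zero, for every p. Hence Conjecture 2 fails for every infinite sofic group, and all ℓ^p-Betti numbers of [H2] vanish for such groups when 2 < p < ∞.*

*(d) Among finite exponents, Conjecture 1 holds only for p = 2.*

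*(e) Conjecture 3 holds, even without amenability, whenever 2 ≤ p < ∞, or p < ∞ and V has type 2.*

Part (a) contains [H2, Theorem 2.1], since ℓ²(Γ) has no nonzero finite-dimensional invariant subspace when Γ is infinite. Conjecture 3 is not settled here for general V when p < 2 or p = ∞.

The role of the regular representation parallels Hayes's work on sofic entropy of Koopman representations and Gaussian actions [H3, H4]. The external tools are theorems of Kashin, Maurey, Bartel–Schäfer–Ullrich and Guruswami–Sinop. Each is stated where it is used.

## 2. Preliminaries

After an equivalent renorming, Γ acts on V by isometries. Choose a sequence (x_j) in the unit ball such that V₀ = span{gx_j} is dense.

Consider triples π = (F, m, δ), where e ∈ F ⊂ Γ is finite, m ∈ ℕ and δ > 0. A triple becomes larger when F and m grow and δ shrinks. Let V_π be the span of the vectors g₁⋯g_k x_j with g₁,…,g_k ∈ F and j, k ≤ m. A *π-microstate* is a linear contraction T : V_π → ℓ^p(d_i) such that, for all these vectors,
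$$\|T(g_1\cdots g_kx_j)-\sigma_i(g_1)\cdots\sigma_i(g_k)Tx_j\|_p<\delta .$$

For n ≤ m, let 𝒦_i(n,π) ⊂ ℓ^p(nd_i) be the set of all tuples (Tx₁,…,Tx_n). Let d_ε(𝒦) be the least dimension of a subspace W such that every point of 𝒦 has distance less than ε from W. Hayes's definition, with the product norm sup_j 2^{-j}|f(j)|, gives
$$\dim_{\Sigma,\ell^p}(V)=\sup_{n,\ \varepsilon>0}\ \inf_\pi\ \limsup_i\ \frac{d_\varepsilon(\mathcal K_i(n,\pi))}{d_i}.\tag{2.1}$$
Indeed, the coordinates after the n-th contribute at most 2^{-n} to that norm, and 𝒦_i(n,π) decreases in π. The lower dimension uses lim inf instead.

Both dimensions are independent of (x_j) by [H1]. So a representation with n generators has dimension at most n. Also, neither dimension increases under a bounded equivariant map with dense range, since microstates can be precomposed with a multiple of the map.

Extend σ_i linearly to ℂΓ and entrywise to matrices, and apply microstates entrywise to columns. Given u ∈ M_{n,l}(ℂΓ), w ∈ V₀^l and γ > 0, the triangle inequality gives
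$$\|T(uw)-\sigma_i(u)Tw\|_p<\gamma\tag{2.2}$$
for all sufficiently large π, all i and all π-microstates T.

The group von Neumann algebra LΓ acts on ℓ²(Γ) by left convolution. Let Tr be the trace on M_n(LΓ) with Tr 1 = n, and put ‖u‖₂² = Tr(uu\*). Let N_i(u,t) be the number of singular values of σ_i(u) that are at least t.

**Lemma 2.1.** *Let P ∈ M_n(LΓ) be a projection. Suppose u ∈ M_{n,l}(ℂΓ), l ≥ n, and ‖u − (P 0)‖₂ ≤ γ. For 0 < t ≤ 1/2,*
$$\operatorname{Tr}P-4\gamma^2\le\liminf_i\frac{N_i(u,t)}{d_i}\le\limsup_i\frac{N_i(u,t)}{d_i}\le \operatorname{Tr}P+\frac{\gamma^2}{t^2}.$$

*Proof.* The matrices σ_i(u)σ_i(u)\* are uniformly bounded. By soficity their moments, divided by d_i, converge to those of uu\*. It therefore suffices to bound the trace of $1_{(t^2,\infty)}(uu^*)$ from below and that of $1_{[t^2,\infty)}(uu^*)$ from above.

For $q=P\wedge1_{[0,t^2]}(uu^*)$ we have γ ≥ ‖q‖₂ − ‖qu‖₂ ≥ ‖q‖₂/2. For $q=(1-P)\wedge1_{[t^2,\infty)}(uu^*)$ we have γ ≥ ‖qu‖₂ ≥ t‖q‖₂. Both bounds now follow from Tr(q₁ ∧ q₂) ≥ Tr q₁ − Tr(1 − q₂). ∎

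We often write d for d_i.

## 3. A factorization lemma

The next lemma turns a bound on r(V) into algebraic relations in V, which all microstates must respect.

**Lemma 3.1.** *Let x be the column (x₁,…,x_n). There is a projection P ∈ M_n(LΓ) with Tr P ≤ r(V) and the following property. For every γ > 0 there are l ≥ n, u ∈ M_{n,l}(ℂΓ) and w ∈ V₀^l with*
$$x=uw,\qquad \sum_k\|w_k\|^2\le n+1,\qquad\|u-(P\ \ 0)\|_2\le\gamma.$$

*Proof.* Let H ⊂ ℓ²(Γ)^n be the closure of the space of columns φ(x), where φ : V → ℓ²(Γ) is bounded and equivariant. It is invariant under right translations, so its projection P lies in M_n(LΓ).

Choose φ₁, φ₂, … such that the columns φ_k(x) are dense in H. The n × K matrix (φ_k(x_j)) has entries in L²(LΓ). By polar decomposition, its left and right supports have the same trace. The left supports increase to P as K → ∞. The trace of the right support is the dimension of the closed left-invariant span of the rows. These rows lie in the range of Φ = (φ₁,…,φ_K). Hence Tr P ≤ r(V).

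Define a seminorm on V₀, using finite sums, by
$$N(v)=\inf\Big\{\sum_k\|c_k\|_2\|v_k\|:\ v=\sum_kc_kv_k,\ c_k\in\mathbb C\Gamma,\ v_k\in V_0\Big\}.$$
Given v, the Hahn–Banach theorem provides a linear functional f on V₀ with |f| ≤ N and f(v) = N(v). Put φ(v′)(g) = f(g⁻¹v′). The inequality |f(cv′)| ≤ ‖c‖₂‖v′‖ shows that φ extends to an equivariant contraction V → ℓ²(Γ). Thus
$$N(v)\le\sup\{|\varphi(v)(e)|:\ \varphi:V\to\ell^2(\Gamma)\text{ an equivariant contraction}\}.\tag{3.1}$$

Choose b ∈ M_n(ℂΓ) with ‖b − P‖₂ ≤ β, and set y = x − bx. For φ as in (3.1) we have φ(y) = (P − b)φ(x). By Cauchy–Schwarz, |φ(y_j)(e)| ≤ β√n, so N(y_j) ≤ β√n. We can therefore write y = Σ c_k v_k, with columns c_k ∈ (ℂΓ)^n and vectors v_k ∈ V₀, such that
$$\Lambda:=\sum_k\|c_k\|_2\|v_k\|\le2\beta n^{3/2}.$$
Discard zero terms and rescale each pair so that ‖c_k‖₂ = Λ‖v_k‖. Then Σ‖v_k‖² ≤ 1 and Σ‖c_k‖₂² ≤ Λ². Take u = (b c₁ c₂ ⋯) and w = (x, v₁, v₂, …), with β small. ∎

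## 4. Proof of Theorem A(ii)

Assume r = r(V) < ∞, and fix n and ε, η > 0. For any t ∈ (0,1/2], Lemmas 2.1 and 3.1 give u and w with
$$x=uw,\qquad\sum_k\|w_k\|^2\le n+1,\qquad N_i(u,t)\le(r+\eta)d_i\ \text{ for large }i.\tag{4.1}$$
Put U = σ_i(u). We will choose t and find a subspace of dimension at most (r + O_n(η))d that lies within ε/2 of all the vectors UTw, for π and i large. By (2.1) and (2.2), letting η → 0 then proves the upper bound.

### 4.1. The case 2 ≤ p ≤ ∞

We use the following form of Kashin's theorem [K]. The complex case follows from the real one by complexification.

> For each η > 0 there is C_η such that, for all large D, some subspace E ⊂ ℂ^D of dimension at most ηD satisfies dist_∞(z,E) ≤ C_η D^{-1/2}‖z‖₂ for all z ∈ ℂ^D.

Take D = nd. Let W be the span of the left singular vectors of U with singular value at least t. Since p ≥ 2, we have ‖Tw‖₂ ≤ d^{1/2−1/p}√(n+1). Hence UTw ∈ W + z for some z with ‖z‖₂ ≤ t d^{1/2−1/p}√(n+1). It follows that
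$$\operatorname{dist}_p(UTw,W+E)\le C_\eta D^{1/p-1/2}\|z\|_2\le C_\eta t\sqrt{n+1}.$$
This is less than ε/2 for small t, and dim(W + E) ≤ (r + η + nη)d. ∎

### 4.2. The case 1 ≤ p < 2, with V of type 2

Define s ∈ [2,∞) by 1/p = 1/2 + 1/s. Given a linear map T : X → ℓ^p(d), call h ∈ [0,∞)^d *admissible for X* if ‖Tv/h‖₂ ≤ ‖v‖ for all v ∈ X. Division is coordinatewise, with 0/0 = 0 and a/0 = ∞ for a ≠ 0. The admissible vectors form a closed convex set. Maurey's factorization theorem [Mau] gives the following.

> There is C_V, depending only on p and the type 2 constant of V, such that every contraction from a subspace X ⊂ V to ℓ^p(d) has an admissible h with ‖h‖_s ≤ C_V.

For microstates we can make h almost invariant.

**Lemma 4.1.** *Let X ⊂ V₀ be finite-dimensional, F₀ ⊂ Γ finite and γ > 0. For sufficiently large π, every π-microstate has an h, admissible for X, with ‖h‖_s ≤ C_V and ‖σ_i(g)h − h‖_s ≤ γ for all g ∈ F₀.*

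*Proof.* Put X₀ = X and X_{j+1} = X_j + Σ_{g∈F₀} g⁻¹X_j. Fix J and take π with X_J ⊂ V_π. Let a_j be the minimum of ‖h‖_s^s over the h admissible for X_j. Then 0 ≤ a₀ ≤ … ≤ a_J ≤ C_V^s, so a_{j+1} − a_j ≤ C_V^s/J for some j < J. Let h be a minimizer for X_{j+1}.

Let β > 0, and apply (2.2) to fixed bases of X₀,…,X_J. For large π and each g ∈ F₀, we obtain a vector f ≥ 0 with ‖f‖_p ≤ β and, coordinatewise,
$$|Tv-\sigma_i(g)T(g^{-1}v)|\le\|v\|f\qquad(v\in X_j).$$
Since 1 − p/s = p/2,
$$\frac{|Tv|}{\sigma_i(g)h+f^{p/s}}\le\sigma_i(g)\frac{|T(g^{-1}v)|}{h}+\|v\|f^{p/2}.$$
Thus h′ = (1 + β^{p/2})(σ_i(g)h + f^{p/s}) is admissible for X_j. Moreover ‖h′ − σ_i(g)h‖_s = o(1) as β → 0, uniformly in i and T.

The midpoint of h and h′ is also admissible for X_j. Clarkson's inequality gives
$$\Big\|\frac{h-h'}2\Big\|_s^s\le\frac{\|h\|_s^s+\|h'\|_s^s}2-a_j\le\frac{C_V^s}{J}+o(1).$$
Take J large and then β small. ∎

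Consider sequences of block matrices of a fixed shape, with d_i × d_i blocks. Call such a sequence *local* if there are a finite F₀ ⊂ Γ and a constant L, both independent of i, such that each block is a sum of at most L terms ΔS. Here Δ is diagonal of norm at most L, and S is a product of at most L matrices σ_i(g)^{±1} with g ∈ F₀. Sums, products and adjoints of local sequences are local.

We may assume r + 3η < n, since otherwise the whole space ℂ^{nd} is small enough.

**Lemma 4.2.** *There is C = C(n,η) with the following property. For u as in (4.1), there is a local sequence Z = Z_i such that, for large i,*
$$\|Z\|_{2\to2}\le Ct,\qquad\operatorname{rank}(U-Z)\le(r+3\eta)d.$$

*Proof.* We use a subsampling theorem of Bartel, Schäfer and Ullrich [BSU, (1.3)], based on the method of Batson, Spielman and Srivastava.

> Let E ⊂ ℂ^D have dimension k, and let 1 + 1/k < b ≤ D/k. There is a set B of at most ⌈bk⌉ coordinates such that ‖z‖₂²/D ≤ C₀ b³(b−1)^{-3}‖1_B z‖₂²/|B| for all z ∈ E. The constant C₀ is absolute.

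Necessarily |B| ≥ k. Let G = UU\*, and let Q project onto the span of its top k = ⌈(r+η)d⌉ eigenvectors. Apply the theorem to the range of Q with b = 1 + η/n. We get |B| ≤ (r+3η)d and ‖Qz‖₂ ≤ C₁‖1_B Qz‖₂ for all z, where C₁ = C₁(n,η). Since ‖(1−Q)G‖ ≤ t²,
$$\|Gz\|_2\le C_1\|1_BGz\|_2+(C_1+1)t^2\|z\|_2.\tag{4.2}$$

Put A = G1_BG. Choose Λ > sup_i‖G‖² and an integer N ≥ Λ/t⁴, and set R = (1 − A/Λ)^N. Then
$$\|1_BGR\|^2=\|RAR\|\le\Lambda/N\le t^4.$$
By (4.2), ‖GR‖ ≤ (2C₁+1)t². The sequence Z = RU is local, and ‖Z‖² = ‖RGR‖ ≤ (2C₁+1)t². Finally, 1 − R is a polynomial in A without constant term, so rank(U − Z) ≤ |B|. ∎

Apply Lemma 4.1 with X = span{w_k} and the set F₀ belonging to Z. Write Tw_k = hζ_k, so that ‖ζ‖₂ ≤ √(n+1). For each term ΔS of Z,
$$\Delta S(h\zeta_k)=h\,\Delta S\zeta_k+(Sh-h)\,\Delta S\zeta_k,\qquad\|Sh-h\|_s\le L\gamma.$$
Hölder's inequality gives
$$\|ZTw\|_p\le\|h\|_s\|Z\zeta\|_2+O(\gamma)\le C_VCt\sqrt{n+1}+O(\gamma),$$
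where the implied constant is independent of i, T and γ. Choose first t and then γ so that this is less than ε/2. The range of U − Z is the required subspace. ∎

## 5. Proof of Theorem A(i)

By monotonicity under maps with dense range, it suffices to treat V = ℓ²(Γ)^k P, where P ∈ M_k(LΓ) is a projection acting on row vectors. We must show that the lower dimension is at least Tr P. Let x₁,…,x_k be the rows of P, and let x_j = 0 for j > k.

Write |z|_p for the L^p-norm with respect to the uniform probability measure on the coordinates of z. Let κ be the L^p-norm of a standard complex Gaussian. Fix π, and fix ε > 0 with ε′ := (4κ+1)ε < 1.

Choose b ∈ M_k(ℂΓ), with rows b_j, such that ‖b − P‖₂ ≤ γ. Here γ < 1 will be small in terms of π and ε. Put D = kd, let ζ be a standard complex Gaussian vector in ℂ^D, and set ξ = (ξ₁,…,ξ_k) = σ_i(b)ζ.

**Gaussian microstates.** For any fixed finite linear combination,
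$$\Big|\sum_a\lambda_a\sigma_i(g_{a,1})\cdots\sigma_i(g_{a,l_a})\xi_{j_a}\Big|_p\longrightarrow\kappa\Big\|\sum_a\lambda_ag_{a,1}\cdots g_{a,l_a}b_{j_a}\Big\|_2\tag{5.1}$$
in probability. To see this, note that the coordinates on the left are centred Gaussians of bounded variance. By soficity, all but o(d) of them have variance equal to the square of the ℓ²-norm on the right. Each coordinate is independent of all but boundedly many others. So (5.1) follows from Chebyshev's inequality.

Replacing each b_j by x_j changes the right side of (5.1) by at most κγΣ|λ_a|.

Choose a basis of V_π consisting of vectors gx_j, and define T₀(gx_j) = σ_i(g)ξ_j on it. Apply (5.1) to the images of a finite 1/2-net in the unit sphere of V_π, to the finitely many equivariance defects, and to T₀x_j − ξ_j. For small γ, with probability tending to one:

* T₀/(4κd^{1/p}) is a π-microstate;
* |T₀x − ξ|_p < ε;
* |ξ|₁ ≤ |ξ|₂ ≤ 2, by (5.1) with exponent 2.

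Let W realize d_ε(𝒦_i(k,π)). With probability tending to one, ξ is then within |·|₁-distance ε′ of {w ∈ W : |w|₁ ≤ 3}.

**A volume estimate.** This ball in W has an ε′-net of size at most (7/ε′)^{2 dim W}. The unit balls B₂ ⊂ B₁ of |·|₂ and |·|₁ in ℂ^D satisfy
$$\frac{\operatorname{vol}B_1}{\operatorname{vol}B_2}=\frac{2^DD^DD!}{(2D)!}\le2^D.$$
So 18^D translates of B₂ cover B₁. With probability tending to one, ξ therefore lies in a fixed union of at most 18^D(7/ε′)^{2 dim W} balls of |·|₂-radius 2ε′.

Let N = N_i(b,1/2). If ξ lies in one given ball, then the projection of ζ to the top N right singular vectors of σ_i(b) lies in a fixed Euclidean ball of radius 4ε′√D. This has probability at most (16ε′²D)^N/N! ≤ e^D(4ε′)^{2N}. Since N and dim W are at most D, we obtain
$$\dim W\ge N-\frac{CD}{\log(1/\varepsilon')}$$
for large i, with C absolute. By Lemma 2.1, letting γ → 0,
$$\liminf_i\frac{d_\varepsilon(\mathcal K_i(k,\pi))}{d_i}\ge\operatorname{Tr}P-\frac{Ck}{\log(1/\varepsilon')}.$$
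The right side does not depend on π. Let ε → 0. ∎

## 6. Proof of Theorem C

Let t generate ℤ ⊂ Γ, and let z_a = t^a z₀ t^{-a} be the commuting lamp involutions. Put H_k = ⟨z₁,…,z_k⟩. Let χ_k be the character of H_k with χ_k(z_k) = −1 and χ_k(z_j) = 1 for j < k. The elements
$$q_k=2^{-k}\sum_{h\in H_k}\chi_k(h)h$$
are pairwise orthogonal idempotents of ℓ¹-norm one.

Regard f ∈ (ℂΓ)^n as a function on {1,…,n} × Γ. Let ‖f‖_{(s)} be the ℓ^p-norm of its s largest entries, and write f·u = Σ_j f_j ∗ u_j. The next estimate is modelled on the null space property of expander matrices in compressed sensing [BGIKS].

**Lemma 6.1.** *For all k and s there are s′ and u ∈ (ℂΓq_k)^n, with ‖u_j‖_p ≤ 1, such that*
$$\|f\|_{(s)}\le2^{k+1}\|f\cdot u\|_p+\tfrac18\|f\|_{(s')}\qquad(f\in(\mathbb C\Gamma)^n).$$

*Proof.* Let L ≥ 2s. Partition A = {k2^l : 1 ≤ l ≤ nL} into sets A₁,…,A_n of size L, and let j(b) be the index with b ∈ A_{j(b)}. The differences a − b of distinct elements of A are all distinct and have absolute value at least k.

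Put u_j = L^{-1/p} Σ_{b∈A_j} t^b q_k and y = f·u. For a ∈ A_j,
$$2^kL^{1/p}y(gt^a)=f_j(g)+\sum_{\substack{(b,h)\in A\times H_k\\(b,h)\ne(a,e)}}\chi_k(h)f_{j(b)}(gt^aht^{-b}).\tag{6.1}$$
The elements t^a h t^{-b} in these sums are distinct, even as a varies. If a ≠ b, the image in ℤ determines (a,b), and hence h. If a = b, the element is a nontrivial lamp configuration supported in a + {1,…,k}, and these intervals are disjoint.

Let Ω be a set of at most s pairs (j,g). The sets {gt^a : a ∈ A_j}, for (j,g) ∈ Ω, meet pairwise in at most one point. So they have pairwise disjoint subsets E_{j,g} of size at least L/2. Average (6.1) over gt^a ∈ E_{j,g} and apply Hölder's inequality. With s′ = n2^kL², this gives
$$|f_j(g)|\le2^{k+1}\|y\|_{\ell^p(E_{j,g})}+\frac2L(s')^{1-1/p}\|f\|_{(s')}.$$
Take the ℓ^p-norm over Ω. The resulting coefficient of ‖f‖_{(s′)} is O(L^{1−2/p}), which is at most 1/8 for large L. ∎

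Start with s₁ = 1. Given s_k, let u^{(k)} and s′ be provided by the lemma for (k, s_k). Choose s_{k+1} ≥ max(s′, s_k) with $s_{k+1}^{1/2-1/p}\le8^{-(k+1)}$. Put
$$\xi=\sum_{k\ge1}2^{-k}u^{(k)}\in\ell^p(\Gamma)^n.$$
Since (f·ξ)q_k = 2^{-k} f·u^{(k)}, the bounded sequence a_k = ‖f‖_{(s_k)} satisfies
$$a_k\le2\cdot4^k\|f\cdot\xi\|_p+a_{k+1}/8.$$
Iterating gives a_k ≤ 4^{k+1}‖f·ξ‖_p.

The entries of f with ranks in (s_k, s_{k+1}] have ℓ^p-norm at most a_{k+1}, and each has modulus at most s_k^{-1/p}a_{k+1}. Hence
$$\|f\|_2\le a_1+\sum_{k\ge1}s_k^{1/2-1/p}a_{k+1}\le C\|f\cdot\xi\|_p.$$

Let Y ⊂ ℓ^p(Γ) be the closed invariant span of ξ₁,…,ξ_n. The map f·ξ ↦ f extends to a bounded equivariant map Y → ℓ²(Γ)^n with dense range. By Theorem A(i), the lower dimension of Y is at least n. The upper dimension is at most n because Y has n generators. ∎

## 7. Proof of Corollary D

Parts (a) and (e) are immediate from Theorem A.

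For (b), let H_reg be the subrepresentation in the statement. By polar decomposition, the closure of the range of any Φ in the definition of r is isomorphic to (ker Φ)^⊥ ⊂ H_reg. Conversely, embed H_reg in ℓ²(Γ)^{⊕∞} and let Φ_k be the projection to the first k coordinates, extended by zero on H_reg^⊥. The spaces (ker Φ_k)^⊥ increase to a dense subspace of H_reg. So r = dim_{LΓ} H_reg.

For (c), let Y ⊂ ℓ^q(Γ)^n be closed and invariant, let φ : Y → ℓ²(Γ) be bounded and equivariant, and let y ∈ Y. As Γ is infinite, every finite subset has N disjoint translates, for every N. Approximate y and φ(y) by finitely supported vectors, and apply φ to the sum of N such translates of y. In the limit,
$$N^{1/2}\|\varphi(y)\|_2\le N^{1/q}\|\varphi\|\|y\|_q.$$
So φ = 0. Every quotient of Y has type 2, and (a) applies. For a proper cocompact action on a simplicial complex, each ℓ^p-cochain space embeds equivariantly in some ℓ^p(Γ)^n. The reduced homology and cohomology are therefore subquotients of it.

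For (d), Gournay's dimension is monotone under inclusion by its definition, and gives ℓ^p(Γ) dimension 1 [G, P2]. (We count complex dimensions. The real normalization changes nothing below.) Conjecture 1 thus fails for p > 2 by (c), and for p < 2 by Theorem C with n = 3. For p = 2, both invariants are the von Neumann dimension [G, H1]. ∎

## 8. Proof of Theorem B

Fix 1 ≤ p < 2. Let p′ be the conjugate exponent and ν = 1/p − 1/2 > 0. We construct vectors that become more and more spread out, yet stay far in ℓ^p from every subspace of small proportional dimension. This is rigidity in the sense studied by Malykhin [Mal]. The idea of counting subspaces through sparse spanning sets comes from Golovnev, Regev and Weinstein [GRW].

### 8.1. Rigid families

For R ≥ 1, define a norm on ℝ^d by
$$\|v\|_{[R]}=\inf\{\|v'\|_p+R\|v''\|_2:\ v=v'+v''\}.$$
Its dual norm is max(‖y‖_{p′}, ‖y‖₂/R). A finite family (θ_a) is *(c,R)-rigid* if
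$$\operatorname{avg}_a\operatorname{dist}_{[R]}(\theta_a,W)\ge c\quad\text{for every subspace }W\text{ with }\dim W\le cd.$$

We will choose integers K₀ = 1, K₁, K₂, … and L₁, L₂, …. Let Γ be free on the generators t_{m,j,k,l}, where m ≥ 1, j ≤ K_{m−1}, k ≤ K_m and l ≤ L_m. Let Γ_m be generated by those of level at most m, that is, with first index at most m. Put M_m = K_{m−1}L_m and S_m = M₁⋯M_m, with S₀ = 1.

Let σ = σ_d : Γ → Sym(d) send the generators to independent uniform permutations. For g ≠ e, the proportion of fixed points of σ(g) tends to zero in probability: when a reduced word is followed from a given point, a point is revisited with probability O(1/d). Define
$$\theta^0_{1,z}=\delta_z,\qquad\theta^m_{k,z}=M_m^{-1/p}\sum_{j,l}\theta^{m-1}_{j,\,\sigma(t_{m,j,k,l})z}\qquad(k\le K_m,\ z\le d).$$
Each θ^m_{k,z} is S_m^{-1/p} times a sum of S_m vectors δ_{σ(g)z}, with distinct group elements g that do not depend on z. Consequently:

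* its support size and its ℓ¹-norm are at most S_m;
* each coordinate lies in at most K_mS_m of the supports;
* the proportion of indices with ‖θ^m_{k,z}‖_p ≠ 1 tends to zero in probability.

Below, "with high probability" refers to d → ∞ with all other parameters fixed.

**Lemma 8.1.** *Suppose θ^{m−1} is (c,R)-rigid with high probability, and let 0 < c′ < c ≤ 1/2. One can choose K_m so that, for every L_m, there is R′ for which θ^m is (c′,R′)-rigid with high probability.*

*Proof.* Write θ = θ^{m−1}, θ′ = θ^m, S = S_{m−1}, K = K_m and M = M_m. Put c″ = (c + c′)/2 and R₁ = M^ν R. Condition on the permutations of level less than m, and assume that θ is (c,R)-rigid.

**Step 1: one subspace.** *There is κ > 0, depending only on c, c′ and S, such that for large d and every fixed W with dim W ≤ c″d,*
$$\mathbb P\big(\operatorname{avg}\operatorname{dist}_{[R_1]}(\theta',W)<c''\big)\le\exp(-\kappa KMd\log d).\tag{8.1}$$

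Choose γ > 0 with (c − 10Sγ)/(1+γ) ≥ c″. Let τ ∈ (0, γ/M] be small and independent of d. Call a coordinate *heavy* for y if y has modulus greater than τ there. If ‖y‖₂ ≤ R, there are at most R²/τ² heavy coordinates.

Process the indices a of θ in order, maintaining a subspace that initially equals W. By duality, choose y_a orthogonal to the current subspace, with ‖y_a‖_{p′} ≤ 1 and ‖y_a‖₂ ≤ R, such that ⟨θ_a,y_a⟩ is the [R]-distance from θ_a to that subspace.

Say that a and b *clash* if |⟨y_a,y_b⟩| > τ, or if y_a and y_b share a heavy coordinate. If a clashes with more than √d earlier indices, call it *exceptional*. In that case add y_a, and the basis vectors of its heavy coordinates, to the current subspace.

The exceptional y_a are pairwise orthogonal and have disjoint sets of heavy coordinates. By Bessel's inequality, any index clashes with at most (R⁴+R²)/τ² exceptional indices. Double counting shows that there are O(√d) exceptional indices. The final subspace therefore has dimension at most c″d + O(√d) ≤ cd. Rigidity gives
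$$\operatorname{avg}_a\langle\theta_a,y_a\rangle\ge c.\tag{8.2}$$

Say that a and b *conflict* if they are equal, if they clash, or if a heavy coordinate of y_a lies in supp θ_b or vice versa. There are O(d^{3/2}) conflicting pairs. So all but O(d^{3/4}) indices have at most d^{3/4} conflicts. Call these indices *ordinary*. All these bounds are uniform in W and in the conditioning.

Call each of the KMd quadruples (k,z,j,l) a *slot*. Its *occupant* is the index (j, σ(t_{m,j,k,l})z). Every index occupies the same number of slots. Reveal the occupants one at a time, in order of increasing z. A slot is *bad* in any of the following cases:

1. z > (1−γ)d;
2. its occupant is not ordinary;
3. z ≤ (1−γ)d, and its occupant conflicts with an ordinary occupant of an earlier slot having the same (k,z).

Given the past, case 3 has probability at most Md^{3/4}/(γd) ≤ d^{-1/5}. The probability that it occurs more than γKMd times is thus at most
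$$2^{KMd}d^{-\gamma KMd/5}\le\exp(-\gamma KMd\log d/6).$$
Outside this event, the proportion of bad slots is at most 3γ.

Fix (k,z), and let Y be the sum of the y_a over the occupants of its good slots. These occupants do not conflict with one another, and Y ⊥ W. The non-heavy part of each y_a has ℓ^{p′}-norm at most τ^{1−2/p′}R^{2/p′}, and p′ > 2. For sufficiently small τ, it follows that
$$\|Y\|_{p'}\le(1+\gamma)M^{1/p'},\qquad\|Y\|_2\le(1+\gamma)M^{1/2}R,\qquad\|Y\|_\infty\le2.$$
Thus M^{-1/p′}Y has dual [R₁]-norm at most 1 + γ. Hence
$$(1+\gamma)\operatorname{dist}_{[R_1]}(\theta'_{k,z},W)\ge\frac1M\sum_a\langle\theta_a,Y\rangle,$$
where a runs over the occupants of all M slots of (k,z).

A good slot contributes at least ⟨θ_a,y_a⟩ − MSτ. A bad slot contributes at least −2S ≥ ⟨θ_a,y_a⟩ − 3S. By (8.2), the average of the right side over (k,z) is at least c − 10Sγ. This proves (8.1) with κ = γ/6.

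**Step 2: few subspaces suffice.** *There are C₁, independent of K and L_m, a number R′, and a fixed family 𝒲_d of at most exp(C₁Md log d) subspaces of dimension at most c″d, with the following property for large d. If avg ‖θ′‖_p² ≤ 2 and θ′ is not (c′,R′)-rigid, then the event in (8.1) occurs for some W ∈ 𝒲_d.*

We use the column selection theorem of Guruswami and Sinop [GS, Theorem 1.1].

> Let k ≤ k′. Every real matrix with at least k′ columns has k′ columns such that projection onto their span has squared Frobenius error at most (k′+1)/(k′+1−k) times that of the best rank k approximation.

Let W₀ witness the failure of rigidity. Write θ′_a = w_a + v_a + f_a, where w_a ∈ W₀ and
$$\|v_a\|_p+R'\|f_a\|_2=\operatorname{dist}_{[R']}(\theta'_a,W_0)\le\|\theta'_a\|_p\le SM.$$
Let C₀ be a large integer. Form v′_a by keeping the C₀M largest entries of v_a and rounding them towards zero to multiples of 1/R′. Put u_a = θ′_a − v′_a. Then ‖v′_a‖_p ≤ ‖v_a‖_p, and
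$$\operatorname{dist}_2(u_a,W_0)\le(C_0M)^{-\nu}\|\theta'_a\|_p+\frac{\sqrt{C_0M}+SM}{R'}.$$
For large R′, the root mean square of these distances is at most 2(C₀M)^{-ν}.

Apply column selection to the u_a, with k = ⌊c′d⌋ and k′ = ⌊c″d⌋. The span W of the selected columns satisfies
$$\operatorname{avg}_a\operatorname{dist}_{[R_1]}(\theta'_a,W)\le\operatorname{avg}_a\big(\|v_a'\|_p+R_1\operatorname{dist}_2(u_a,W)\big)<c'+2RC_0^{-\nu}\sqrt{\frac{c''}{c''-c'}}.$$
Choose C₀, depending only on p, c, c′ and R, so that the right side is at most c″.

Each u_a has at most (S+C₀)M nonzero entries, and they lie in a finite set independent of d. For large d there are at most d^{2(S+C₀)M} such vectors. Let 𝒲_d consist of all spans of ⌊c″d⌋ of them, and take C₁ = 2(S+C₀). This proves Step 2.

Finally choose K > C₁/κ, a choice that does not involve L_m. The condition avg ‖θ′‖_p² ≤ 2 holds with high probability. A union bound over 𝒲_d using (8.1) completes the proof. ∎

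The family θ⁰ is (1/2,1)-rigid, because
$$\operatorname{avg}_z\operatorname{dist}_{[1]}(\delta_z,W)\ge\operatorname{avg}_z\operatorname{dist}_2(\delta_z,W)^2=1-\frac{\dim W}{d}.$$
Take 1/2 = c₀ > c₁ > ⋯ > 1/4. Apply Lemma 8.1 inductively. At each stage, after K_m is fixed, choose L_m with
$$K_mL_m^{-\nu}\le1/m.\tag{8.3}$$

A diagonal argument now gives a deterministic sofic approximation Σ = (σ_d), consisting of homomorphisms, for which each θ^m is rigid for all large d. Since ‖·‖_{[R]} ≤ ‖·‖_p, for every m and all large d we have
$$\operatorname{avg}_{k,z}\operatorname{dist}_p(\theta^m_{k,z},W)\ge\tfrac14\qquad\text{whenever }W\subset\mathbb R^d,\ \dim W\le d/4.\tag{8.4}$$

### 8.2. The representation

Give E_m = (ℂΓ_m)^{K_m} the norm ‖f‖ = (K_m^{-1} Σ_k ‖f_k‖_p^p)^{1/p}. Define ι : E_{m−1} → E_m by
$$(\iota f)_k=M_m^{-1/p}\sum_{j,l}f_j\,t_{m,j,k,l}.$$
The summands have disjoint supports. So, for each k,
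$$\|(\iota f)_k\|_p=\|f\|,\qquad\|(\iota f)_k\|_2\le L_m^{-\nu}\|f\|.\tag{8.5}$$
Thus ι is a Γ_{m−1}-equivariant isometry. Let V be the completion of the increasing union of the E_m, with Γ acting by left multiplication.

Let φ : V → ℓ²(Γ) be an equivariant contraction and let f ∈ E_{m−1}. Expand ιf in the standard ℂΓ_m-basis of E_m, whose elements have norm at most one. Cauchy–Schwarz, (8.5) and (8.3) give
$$|\varphi(f)(e)|\le\sum_k\|(\iota f)_k\|_2\le\|f\|/m.$$
The same f belongs to all later E_m, so φ(f)(e) = 0. By equivariance φ = 0. Hence r(V) = 0.

As generating sequence, enumerate the standard basis vectors of all the E_m, starting with x₁ = 1 ∈ E₀. Given π, with finite set F, choose m such that V_π ⊂ E_{m−1} and F ⊂ Γ_{m−1}. The maps
$$T_{k,z}f=\sigma_d((\iota f)_k)\delta_z\qquad(f\in E_{m-1})$$
are Γ_{m−1}-equivariant and send x₁ to θ^m_{k,z}. By soficity and (8.5), they are isometric on V_π for all but o(d) pairs (k,z). For those pairs, θ^m_{k,z} ∈ 𝒦_d(1,π).

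Suppose a complex subspace W of dimension at most d/8 were within 1/8 of every point of 𝒦_d(1,π). The real parts of its vectors form a real subspace of dimension at most d/4. The average ℓ^p-distance of θ^m from this subspace is at most 1/8 + o(1), contradicting (8.4). Therefore $\underline{\dim}_{\Sigma,\ell^p}(V)\ge1/8$. ∎
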